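\documentclass{article}
\usepackage[a4paper, total={6.5in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
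\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\sloppy
\title{The Oseen-Frank description of a chiral doped nematic holds with small relative error, uniformly in the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taylor proved that a non-local mean-field energy for a nematic host with a chiral dopant $\Gamma$-converges to the Oseen-Frank energy of cholesterics, provided that the dopant is spread uniformly and that its concentration vanishes like the inverse of the sample size. We remove both provisos and strengthen the conclusion. Whenever the helical twisting power is non-zero, the mean-field energy above its ground state value is compared from both sides with the Oseen-Frank energy, with a {\it relative} error that vanishes with the concentration, uniformly over all periodic cells and all energy levels. The dopant is free to migrate, and the interactions need only have finite second moments. The $\Gamma$-convergence theorem follows as a special case. It also follows that at every sufficiently small fixed concentration the periodic ground states of the non-local model are exactly the helices of one particular pitch. This justifies the formula for the helical twisting power in the thermodynamic limit.
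\end{abstract}

\section{Introduction}
\subsection{Motivation}

A small concentration $\delta$ of chiral molecules turns a nematic liquid crystal into a cholesteric, whose director rotates about an axis with a wavenumber close to $h\delta$. The coefficient $h$ is the helical twisting power (HTP). It is a bulk property: one first fixes a mixture and takes a sample containing many turns of the helix, and only then lowers the concentration. The purpose of this work is to derive the cholesteric state from pairwise molecular interactions with estimates that permit these two limits to be taken in this order, or together.

\subsection{From the mean field to continuum theories}

The Oseen-Frank energy was obtained as a large-domain limit of a non-local Maier-Saupe energy by Liu and Wang \cite{LW} and, as a $\Gamma$-limit, by Taylor \cite{T18}. Canevari and Taylor \cite{CT} later showed that minimisers converge uniformly away from defects. These works concern a single achiral species. Molecular expressions for the cholesteric pitch had been found by formal expansions, for instance in \cite{vdM,OK}.

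The closest result to ours is \cite[Theorem 4.18]{T19}. There Taylor considers a host and a dopant, both of constant density, on a periodic cell of side $2\pi/\epsilon$, with $\delta=\rho_0\epsilon$. He proves that the rescaled free energy $\Gamma$-converges, up to a constant, to
\begin{equation}\label{eqOF}
\frac{s_0^2}{2}\int K_{11}(\dv n)^2+K_{22}(n\cdot\curl n+q)^2+K_{11}|n\times\curl n|^2\,dx,\qquad q=h\rho_0,
\end{equation}
and he computes $h$. The model and the limiting constants below are his. For the analogous passage from non-local antisymmetric exchange to the Dzyaloshinskii-Moriya energy of micromagnetics, see \cite{DDG,GHS}. In all of these chiral results the sample remains comparable to the pitch, and the energy is determined up to an additive error.

\subsection{Cholesteric ground states}

An additive error of $o(\delta^2)$ per unit volume is too coarse to identify the ground state of a large sample. On scales longer than the pitch a cholesteric is as soft as a smectic \cite{RL}, so that slowly bent helices, or helices with sparse defects, lie within any such error. Nor is the helix always the ground state, as the blue phases of strongly chiral materials show \cite{WM}. Within the Oseen-Frank theory, a smooth unit vector field with $\curl n=-qn$, $q\ne0$, is a helix. This goes back to Ericksen; see \cite{Ou}. Bedford \cite{Bed} proved that one-dimensional states minimise the one-constant energy in a confined cell when the pitch is long enough. We shall need a quantitative form of the rigidity of the helix that is independent of the volume and tolerates defects.

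\subsection{Outline of the paper and main results}

Section \ref{secModel} sets out the free energy per unit volume $\mf_\delta$. It is that of \cite{T19}, except that the dopant density is now an unknown. In Section \ref{secHelix} we construct helical states with wavenumber $q_\delta=h\delta+o(\delta)$, and call their energy $e_\delta$.

Section \ref{secMain} leads to the main result, Theorem \ref{thmMain}. Write $\mf^{q}_{OF}$ for the energy \eqref{eqOF} per unit volume. Given $\eta>0$, the following hold for all small $\delta$, with a threshold independent of the periodic cell. To each state we can associate a smooth field $A$ with
\[
\mf^{q_\delta}_{OF}(A)\le(1+\eta)(\mf_\delta-e_\delta).
\]
The field $A$ approximates the state, and is a line field outside a set of volume fraction at most $C_\eta(\mf_\delta-e_\delta)$. Conversely, each $W^{1,2}$ line field $A$ is close to a state with
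\[
\mf_\delta-e_\delta\le(1+\eta)\mf^{q_\delta}_{OF}(A).
\]
Neither inequality has an additive error. This is a uniform equivalence of two theories, in the spirit of Braides and Truskinovsky \cite{BT}. In particular $\mf_\delta\ge e_\delta$, and Theorem \ref{thmGround} shows that equality holds only for the helices.

The proof has three main ingredients. First, the non-linear Oseen-Frank energy controls a {\it linear} constant-coefficient expression in $A$, which forces the spectrum of $A$ towards the origin and the sphere of radius $2q$. Secondly, these two parts of the spectrum are separated, so that certain polynomial averages vanish identically. This removes the errors that are linear in the deviation from a helix. Thirdly, defects are handled by truncating at a frequency chosen by De Giorgi's averaging argument.

In Section \ref{secCons} we recover and extend the $\Gamma$-convergence theorem, and describe samples much larger than the pitch.

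\section{The model}\label{secModel}

Let $V$ be the space of traceless symmetric $3\times3$ matrices with the Frobenius product, and let
\[
\sigma(n)=n\otimes n-\tfrac13I,\qquad \mn=\{\sigma(n):n\in\mathbb{S}^2\}.
\]
The normal space to $\mn$ at $\sigma(n)$ consists of the elements of $V$ having $n$ as an eigenvector. All fields are periodic with respect to an arbitrary lattice $\Gamma\subset\R^3$ of full rank. We write $\av f$ for the average over a cell and $\|f\|^2=\av{|f|^2}=\sum_k|\hat f(k)|^2$. The constants $C,c>0$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on the interaction kernels. {\it They never depend on $\Gamma$, on $\delta$ or on the fields.}

\subsection{Entropy and pairwise interactions}

Let $\psi_s$ be the Ball-Majumdar potential on $\mathcal Q=\{Q\in V:\lambda_{\min}(Q)>-\frac13\}$. Thus $\psi_s(Q)$ is the least value of $\int_{\mathbb S^2} f\ln f$ among probability densities with $\int_{\mathbb S^2} f\sigma=Q$. It is smooth, frame indifferent and strongly convex, it tends to $+\infty$ at $\partial\mathcal Q$, and its gradient is a bijection onto $V$ (see \cite{BM} and \cite[Proposition 2.2]{T19}).

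The interactions of host (H) and dopant (D) are given by kernels $K_{HH},K_{HD},K_{DD}$ on $\R^3$, whose values are linear operators on $V$. Chiral contributions are included in $K_{HD}$ and $K_{DD}$ as their odd parts.

\begin{assumption}\label{assK}
\begin{enumerate}
\item Each $K_{XY}$ is frame indifferent under $\mathrm{SO}(3)$, and $\int(1+|z|^2)|K_{XY}(z)|\,dz<\infty$. Hence $\int K_{XY}=k_{XY}\mathrm{Id}$ for a scalar $k_{XY}$.
\item $K_{HH}(z)=K_{HH}(-z)$ is symmetric and non-negative, and it is positive definite on a set of positive measure.
\item The function $\psi_B(Q)=\psi_s(Q)-\frac12k_{HH}|Q|^2$ is minimised exactly on $s_0\mn$, where $s_0>0$, and its Hessian there is positive definite on the normal space.
\end{enumerate}
\end{assumption}

These conditions hold in the setting of \cite{T19}. The first two follow from its Assumption 2.3. The third says that the pure host is nematic, and holds once $k_{HH}$ exceeds a critical value; see \cite[Proposition 2.2]{T19} and \cite[Proposition 4.2]{LWZ}. No sign is imposed on $K_{HD}$ or $K_{DD}$. The order parameter $s_c$ of the dopant is defined by $\nabla\psi_s(s_c\sigma(n))=k_{HD}s_0\sigma(n)$.

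\subsection{The total energy}

Let $\delta$ be the ratio of the mean number density of the dopant to the density of the host, and let $\delta\rho(x)$ be the local value of this ratio. The Q-tensors of host and dopant are $Q$ and $\xi$.

\begin{definition}
A {\it state} is a measurable periodic map $(Q,\xi,\rho):\R^3\to\mathcal Q\times\mathcal Q\times[0,1/\delta]$ with $\av\rho=1$. Its free energy per unit volume is
\begin{equation}\label{eqEnergy}
\begin{split}
\mf_\delta={}&\av{\psi_s(Q)+\delta\rho\big(\ln\rho+\psi_s(\xi)\big)}-\frac12\av{Q\cdot K_{HH}*Q}\\
&-\delta\av{\rho\xi\cdot K_{HD}*Q}-\frac{\delta^2}2\av{\rho\xi\cdot K_{DD}*(\rho\xi)}.
\end{split}
\end{equation}
\end{definition}

The model of \cite{T19} is the restriction to $\rho\equiv1$. The bound $\delta\rho\le1$ is a packing constraint, which still lets the dopant gather into regions where it is as dense as the host.

\subsection{Re-writing the energy}

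We use the decomposition into helicity modes, familiar from the theory of blue phases \cite{WM}. Let $W_kx=k\times x$, and for a $V$-valued field set
\[
(\dv A)_i=\partial_jA_{ij},\qquad(\curl A)_{ij}=\epsilon_{jkl}\partial_kA_{il},\qquad \mc A=-\sym\curl A.
\]
The symbol of $\mc$ is $A\mapsto-\frac i2(W_kA-AW_k)$, a multiple of the generator of rotations about $k$. For $k\neq0$ it has the simple eigenvalues $j|k|/2$, $j=-2,\dots,2$. Let $E_j(k)$ be a corresponding orthonormal basis of the complexification of $V$, with any orthonormal basis at $k=0$, and let $\hat f_j(k)$ be the components of $\hat f(k)$. Sums run over the {\it modes} $(k,j)$, and $t$ stands for $|k|$. One has
\begin{equation}\label{eqDiv}
\|\dv f\|^2=\sum\Big(\frac23-\frac{j^2}6\Big)t^2|\hat f_j|^2.
\end{equation}

By frame indifference, $\hat K_{XY}(k)=\int K_{XY}(z)e^{-ik\cdot z}dz$ is diagonal in this basis, with eigenvalues that we write as $k_{XY}-a_j^{XY}(|k|)$. They are real, because $\hat K_{XY}(-k)=\overline{\hat K_{XY}(k)}$ and $E_j(-k)$ is parallel to $\overline{E_j(k)}$. The functions $a_j^{XY}$ vanish at $0$ and are $C^2$ on $[0,\infty)$, with bounded derivatives of order at most two.

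The vector representation of $\mathrm{SO}(3)$ occurs once in $V\otimes V$. So there are real numbers $\beta_{XY}$, with $\beta_{HH}=0$, such that
\begin{equation}\label{eqBeta}
\int(k\cdot z)K_{XY}(z)A\,dz=\frac{\beta_{XY}}2(W_kA-AW_k),\qquad (a_j^{XY})'(0)=-\frac j2\beta_{XY}.
\end{equation}
For the host, $a_j^{HH}(t)=\int(1-\cos tz_3)K_{HH}(z)E_j(e_3)\cdot\overline{E_j(e_3)}\,dz$. With $\ell_j=\frac12(a_j^{HH})''(0)>0$, Assumption \ref{assK} gives
\begin{equation}\label{eqHost}
c\min(t^2,1)\le a_j^{HH}(t)\le\ell_jt^2.
\end{equation}
A frame indifferent form that is quadratic in $k$ and in $A\in V$ is a combination of $|k|^2|A|^2$ and $|Ak|^2$. Therefore
\begin{equation}\label{eqL}
\sum\ell_jt^2|\hat f_j|^2=\ell_2\|\nabla f\|^2+2(\ell_1-\ell_2)\|\dv f\|^2.
\end{equation}

Put $u=(Q,\rho\xi)$. Then $\mf_\delta=\av{B_\delta(Q,\xi,\rho)}+\frac12\sum\overline{\hat u_j}\cdot\ba_j(t)\hat u_j$, where
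\begin{gather*}
B_\delta=\psi_B(Q)+\delta\rho\big(\ln\rho+\psi_s(\xi)\big)-\delta k_{HD}Q\cdot\rho\xi-\frac{\delta^2}2k_{DD}|\rho\xi|^2,\qquad
\ba_j=\begin{pmatrix}a_j^{HH}&\delta a_j^{HD}\\ \delta a_j^{HD}&\delta^2a_j^{DD}\end{pmatrix}.
\end{gather*}

\begin{definition}
Let $K_{11}=2\ell_1$, $K_{22}=2\ell_2$, and
\begin{equation}\label{eqHTP}
h=\frac{\beta_{HD}\,s_c}{K_{22}\,s_0},\qquad
\mf_{OF}^q(A)=\frac{s_0^2}2\av{K_{11}|\dv A|^2+K_{22}(A\cdot\mc A-q)^2}.
\end{equation}
\end{definition}

If $A=\sigma(n)$, then $\dv A=(\dv n)n-n\times\curl n$ and $A\cdot\mc A=-n\cdot\curl n$. So $\mf^q_{OF}$ is \eqref{eqOF} per unit volume, and $h$ is the HTP of \cite{T19} in dimensionless form.

\begin{assumption}\label{assH}
The limit \eqref{eqOF} is cholesteric, that is, $h\ne0$. Replacing $x$ by $-x$ in all kernels and fields changes the sign of $h$, so we take $h>0$.
\end{assumption}

Assumptions \ref{assK} and \ref{assH} are in force from now on.

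\section{Helical states}\label{secHelix}

To an orthonormal frame $(n,m,\nu)$ we attach the tensors
\[
Z_*=-\tfrac12\sigma(\nu),\qquad P_*=\tfrac12(n\otimes n-m\otimes m).
\]
They satisfy $Z_*+P_*=\sigma(n)$, $Z_*\cdot P_*=0$ and $|P_*|^2=\frac12$, and they span the elements of $V$ that are diagonal in the frame. For $\bz\in\R^2$ and $A\in V$ we write $\bz A=(z_1A,z_2A)$. We look for states with $\rho=1$ and values
\begin{equation}\label{eqUstar}
u_*=(Q_*,\xi_*)=\bz Z_*+\bp P_*=\bz\,\sigma(n)+\br P_*,\qquad\br=\bp-\bz.
\end{equation}

\begin{proposition}\label{propHelix}
For small $\delta>0$ there are $\bz,\bp\in\R^2$ and $\kappa>0$ such that, in every frame,
\begin{equation}\label{eqEL}
\nabla_{Q,\xi}B_\delta(u_*,1)=-\big(\ba_2(\kappa)\bp\big)P_*,\qquad\bp\cdot\ba_2'(\kappa)\bp=0,
\end{equation}
and
\begin{equation}\label{eqSizes}
\bz,\bp=(s_0,s_c)+O(\delta),\qquad r_1=O(\delta^2),\qquad\kappa=2h\delta+o(\delta).
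\end{equation}
If $K_{HH}$ has a finite third moment, the last error is $O(\delta^2)$.
\end{proposition}
\begin{proof}
Put $\kappa=\delta\zeta$ and write $a^{XY}$ for $a_2^{XY}$. After division by $\delta$ where appropriate, \eqref{eqEL} reads
\begin{align*}
\nabla\psi_B(Q_*)-\delta k_{HD}\xi_*+\big(a^{HH}(\kappa)p_1+\delta a^{HD}(\kappa)p_2\big)P_*&=0,\\
\nabla\psi_s(\xi_*)-k_{HD}Q_*-\delta k_{DD}\xi_*+\big(a^{HD}(\kappa)p_1+\delta a^{DD}(\kappa)p_2\big)P_*&=0,\\
p_1^2\delta^{-1}(a^{HH})'(\delta\zeta)+2p_1p_2(a^{HD})'(\delta\zeta)+\delta p_2^2(a^{DD})'(\delta\zeta)&=0.
\end{align*}
By frame indifference all the matrices are diagonal in the frame, so these are five equations for $(z_1,p_1,z_2,p_2,\zeta)$. The left-hand sides and their derivatives in the unknowns extend continuously to $\delta=0$, where the last equation becomes $2\ell_2p_1^2\zeta-2\beta_{HD}p_1p_2=0$.

At $\delta=0$ a solution is $\bz=\bp=(s_0,s_c)$, $\zeta=2h$. The Jacobian there is block triangular. Its diagonal blocks are the Hessians of $\psi_B$ and $\psi_s$ on diagonal matrices, and $2\ell_2s_0^2$, so it is invertible. The implicit function theorem gives a continuous branch of solutions. The first two equations are perturbed by $O(\delta)$, which gives the first estimate in \eqref{eqSizes}. With a third moment the last equation is also perturbed by $O(\delta)$.

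To estimate $r_1$, let $Y=m\otimes m-\nu\otimes\nu$, so that $Q_*=s\sigma(n)-\frac14r_1Y$ with $s$ near $s_0$. Since $\xi_*\cdot Y=O(\delta)$, the first equation gives $\nabla\psi_B(Q_*)\cdot Y=O(\delta^2)$. By symmetry $\nabla\psi_B(s\sigma(n))\cdot Y=0$, and the second derivative of $\psi_B$ in the direction $Y$ is positive near $s_0\sigma(n)$. Hence $r_1=O(\delta^2)$.
\end{proof}

\begin{definition}\label{defHelix}
Let $q_\delta=\kappa/2$. A {\it helix} is a state with $\rho=1$ and $u=u_*$, in a frame with $\nu$ constant and
\[
n=\cos(q_\delta\nu\cdot x)e_1+\sin(q_\delta\nu\cdot x)e_2,
\]
where $(e_1,e_2,\nu)$ is a right-handed orthonormal basis. Then $Z_*$ is constant, while $P_*$ consists of the modes $(\pm\kappa\nu,2)$. So all helices have the energy
\[
e_\delta=B_\delta(u_*,1)+\tfrac14\bp\cdot\ba_2(\kappa)\bp.
\]
The {\it excess energy} of a state is $\me_\delta=\mf_\delta-e_\delta$.
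\end{definition}

We shall compare a general state, point by point, with the values of a helix.

\begin{proposition}\label{propBulk}
Let $\delta$ be small and $(Q,\xi,\rho)\in\mathcal Q^2\times[0,1/\delta]$. Take any frame in which $n$ is an eigenvector for the largest eigenvalue of $Q$, and put $v=(Q,\rho\xi)-u_*$. Then
\[
B_\delta(Q,\xi,\rho)=B_\delta(u_*,1)+\alpha_\delta(\rho-1)-\big(\ba_2(\kappa)\bp\big)P_*\cdot v+\mr,
\]
where $\alpha_\delta$ depends only on $\delta$, and
\begin{equation}\label{eqR}
\mr\gtrsim|v_1|^2+\delta^2|\ln\delta|\,|v_2|^2+\delta\mathcal I,\qquad\mathcal I=\rho\ln\rho-\rho+1+\rho|\xi-\xi_*|^2.
\end{equation}
\end{proposition}
\begin{proof}
Write $\psi(a|b)=\psi(a)-\psi(b)-\nabla\psi(b)\cdot(a-b)$. By \eqref{eqEL} the identity holds with $\alpha_\delta=\delta\big(1+\psi_s(\xi_*)-\nabla\psi_s(\xi_*)\cdot\xi_*\big)$ and
\[
\mr=\psi_B(Q|Q_*)+\delta\big(\rho\ln\rho-\rho+1+\rho\,\psi_s(\xi|\xi_*)\big)-\delta k_{HD}v_1\cdot v_2-\frac{\delta^2}2k_{DD}|v_2|^2.
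\]
Both $Q$ and $Q_*$ lie in the normal space at $\sigma(n)$. So Assumption \ref{assK} gives $\psi_B(Q|Q_*)\gtrsim|v_1|^2$ if $|Q-s_0\sigma(n)|$ is below a fixed small number. Otherwise $\psi_B(Q)\ge\min\psi_B+c$, because $|Q-s_0\sigma(n)|=\dist(Q,s_0\mn)$. The same bound then follows, since $Q$ is bounded, $\psi_B(Q_*)\to\min\psi_B$ and $\nabla\psi_B(Q_*)\to0$ as $\delta\to0$.

The second term of $\mr$ is at least $c\delta\mathcal I$, by strong convexity. The quotient $(\rho\ln\rho-\rho+1)/(\rho-1)^2$ is decreasing, so it is at least $c\delta|\ln\delta|$ for $\rho\le1/\delta$. Treating $\rho\le2$ and $\rho>2$ separately, we also have $|v_2|^2\lesssim(\rho-1)^2+\rho|\xi-\xi_*|^2$. Hence $\delta\mathcal I\gtrsim\delta^2|\ln\delta||v_2|^2$. The last two terms of $\mr$ are now absorbed by Young's inequality.
\end{proof}

\section{Uniform comparison with the Oseen-Frank energy}\label{secMain}

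Until the statement of Theorem \ref{thmMain}, lengths are measured in units of $1/\kappa$, so that helices have wavenumber $\frac12$. We write $\chi(D)$ for the Fourier multiplier with symbol $\chi(|k|)$.

\subsection{Preliminary results}

In these units $\mf_{OF}^{q_\delta}=\kappa^2s_0^2\mw$, where
\[
\mw(f)=\ell_1\|\dv f\|^2+\ell_2\|f\cdot\mc f-\tfrac12\|^2.
\]
We also use the quadratic functionals
\[
\mg_N(f)=\frac12\sum_{t\le N}g_j(t)|\hat f_j|^2+\frac{\ell_2}4,\qquad g_j(t)=\ell_jt^2-j\ell_2t,\qquad\mg=\mg_\infty.
\]
For bounded $f\in W^{1,2}_{\rm loc}$, \eqref{eqL} and $\av{\partial_kf_{ij}\partial_jf_{ik}}=\|\dv f\|^2$ give
\begin{equation}\label{eqGW}
\mg(f)-\mw(f)=\ell_2\av{\tfrac12|\nabla f|^2-\partial_kf_{ij}\partial_jf_{ik}-(f\cdot\mc f)^2}.
\end{equation}
The integrand vanishes almost everywhere on any open set where $f\in\mn$. Indeed, if $f=\sigma(n)$ then its three terms are $|\nabla n|^2$, $\tr(\nabla n)^2+|n\times\curl n|^2$ and $(n\cdot\curl n)^2$. This computation is pointwise, and needs no orientation of the line field.

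The distance of a field from the spectrum of a helix is measured by
\[
\ms_T(f)=\sum\min\big(w_j(t),T^2\big)|\hat f_j|^2,\qquad w_2(t)=\min(t,|t-1|)^2,\qquad w_j(t)=t^2\quad(j\ne2).
\]
Here $2\le T\le\infty$, and $\ms=\ms_\infty$. Note that $w_j\le t^2$, with $w_j\ge t^2/4$ for $t\ge2$.

Fix smooth $\chi_0,\chi_1:[0,\infty)\to[0,1]$ such that $\chi_i=1$ where $|t-i|\le\frac1{10}$, and $\chi_i=0$ where $|t-i|\ge\frac15$.

\begin{definition}\label{defFrame}
For a measurable periodic field $A=\sigma(n)$, put
\[
Z=\chi_0(D)A,\qquad P=\chi_1(D)A,\qquad R=A-Z-P.
\]
Complete $n$ to a frame $(n,m,\nu)$, measurably and periodically, so that $|P-P_*|$ is least at each point. Set
\[
\md_T(A)=\ms_T(A)+\|P-P_*\|^2.
\]
\end{definition}

The fields $Z,P,R$ are bounded by a constant, as the convolution kernels are integrable. Since $1-\chi_0-\chi_1$ vanishes near $0$ and $1$, and $Z-Z_*=P_*-P-R$, we have
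\begin{equation}\label{eqRem}
\|R\|^2+|\av{P\cdot R}|\lesssim\ms_T(A),\qquad\|Z-Z_*\|^2\lesssim\md_T(A).
\end{equation}
The point of \eqref{eqMass} below is that its right-hand side is quadratic, rather than linear, in the deviation from a helix.

\begin{proposition}\label{propFrame}
In the notation of Definition \ref{defFrame},
\begin{gather}
\|P-P_*\|\lesssim\|Pn-\tfrac12n\|+\|R\|,\label{eqFit}\\
|\av{P_*\cdot(P-P_*)}|+\big|\|P\|^2-\tfrac12\big|\lesssim\md_T(A).\label{eqMass}
\end{gather}
\end{proposition}
\begin{proof}
From $|A|^2=\frac23$ and $P\cdot A=Pn\cdot n$ we get
\begin{align*}
Z\cdot P+|Z|^2-\tfrac16&=(\tfrac12-Pn\cdot n)-R\cdot(A+Z),\\
|P|^2-\tfrac12&=(Pn\cdot n-\tfrac12)-Z\cdot P-R\cdot P.
\end{align*}
The spectrum of $Z\cdot P$ lies in $t\ge\frac35$, and that of $|Z|^2-\frac16$ lies in $t\le\frac25$. By orthogonality, the first identity bounds $\|Z\cdot P\|$ by the right-hand side of \eqref{eqFit}. The second then does the same for $\||P|^2-\frac12\|$.

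Write $P=\alpha\sigma(n)+n\otimes b+b\otimes n+Y$, with $b\perp n$ and $Yn=0$. The possible values of $P_*$ are $\frac34\sigma(n)+Y_*$, with $Y_*\in V$, $Y_*n=0$ and $|Y_*|^2=\frac18$. We have
\[
Pn-\tfrac12n=\tfrac23(\alpha-\tfrac34)n+b,\qquad|Y|^2-\tfrac18=|P|^2-\tfrac12-\tfrac23(\alpha^2-\tfrac9{16})-2|b|^2.
\]
Taking $Y_*$ in the direction of $Y$ gives $|P-P_*|\lesssim|Pn-\frac12n|+||P|^2-\frac12|$, and \eqref{eqFit} follows.

For \eqref{eqMass}, let $I_1=\av{Z_*\cdot(P-P_*)}$ and $I_2=\av{P_*\cdot(Z-Z_*)}$. The spectrum of $P$ meets neither that of $Z$ nor that of the matrix square $Z^2$. The traceless part of $Z_*^2$ is $-\frac16Z_*$, and $P_*Z_*+Z_*P_*=\frac13P_*$. Expanding about $(Z_*,P_*)$ and using \eqref{eqRem},
\[
0=\av{P\cdot Z}=I_1+I_2+O(\md_T),\qquad0=\av{P\cdot Z^2}=-\tfrac16I_1+\tfrac13I_2+O(\md_T).
\]
So $I_1$ and $I_2$ are both $O(\md_T)$. Consequently
\[
\av{P_*\cdot(P-P_*)}=-I_2-\av{P\cdot R}+\av{(P-P_*)\cdot R}=O(\md_T).
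\]
Finally, $\|P\|^2=\frac12+2\av{P_*\cdot(P-P_*)}+\|P-P_*\|^2$.
\end{proof}

\subsection{Rigidity}

The next two propositions take the place of the compactness step in a proof of $\Gamma$-convergence.

\begin{proposition}\label{propRigid}
Let $\Lambda\ge1$, and let $f:\R^3\to V$ be smooth and periodic with $|\nabla^if|\lesssim\Lambda^i$ for $i=0,1,2$. Suppose that $f\in\mn$ outside a closed periodic set $\Sigma$. Then
\begin{equation}\label{eqRigid}
\ms(f)+\big\|(\mc f-\tfrac12I)(f+\tfrac13I)\big\|^2\lesssim\mw(f)+\Lambda^2\av{1_\Sigma}.
\end{equation}
\end{proposition}
\begin{proof}
Let $X=(\dv f,\,f\cdot\mc f-\frac12)$, so that $\|X\|^2\lesssim\mw(f)$. We first show that there are smooth periodic fields $H_\alpha,H_0$ with
\begin{equation}\label{eqLinear}
-\Delta f-\mc f=\sum_{\alpha=1}^3\partial_\alpha H_\alpha+H_0,\qquad|H_\alpha|\lesssim|X|,\qquad|H_0|\lesssim|X|(1+|\nabla f|)+\Lambda^21_\Sigma.
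\end{equation}

Near a point outside $\Sigma$, write $f=\sigma(n)$ with $n$ smooth. Put
\[
p=n\otimes n=f+\tfrac13I,\qquad F_{ik}=\partial_kn_i,\qquad S=\dv n,\qquad Y=\curl n+\tfrac12n.
\]
Then
\[
Sn=p\dv f,\qquad Fn=(I-p)\dv f,\qquad Y=(\tfrac12-f\cdot\mc f)n+n\times Fn.
\]
So $Sn$, $Fn$ and $n\otimes Y$ are linear in $X$, with coefficients polynomial in $f$. We write $\equiv$ for equality up to first derivatives of expressions of this kind and up to terms of size $O(|X|(1+|\nabla f|))$.

We have $-\Delta n=\curl\curl n-\nabla S=\frac14n-\frac12Y+\curl Y-\nabla S$. The product rule therefore gives
\begin{equation}\label{eqTwo}
-\Delta f\equiv\tfrac12p-2FF^T,\qquad\mc f=-\sym(n\otimes\curl n+FW_n)\equiv\tfrac12p-\sym(FW_n).
\end{equation}
Since $F-F^T=W_{\curl n}=W_Y-\frac12W_n$, we also have $2FF^T\equiv2F^2+FW_n$.

Next, $F_\perp=F(I-p)=F-Fn\otimes n$ maps the plane $n^\perp$ to itself. It has trace $S$, and $\tr F_\perp^2=\tr F^2$. By the Cayley-Hamilton theorem in that plane,
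\[
F_\perp^2=SF_\perp+\tfrac12(\tr F^2-S^2)(I-p),\qquad\text{where}\quad\tr F^2-S^2=\dv(Fn-Sn).
\]
Thus $F^2\equiv F_\perp^2\equiv0$. Taking symmetric parts, $2FF^T\equiv\sym(FW_n)$, and \eqref{eqTwo} yields $-\Delta f\equiv\mc f$.

The fluxes $H_\alpha$ produced by this computation are linear in $X$ and polynomial in $f$. We use the same formulae on all of $\R^3$, and define $H_0$ by the equation in \eqref{eqLinear}. On $\Sigma$ all the other terms of that equation are $O(\Lambda^2)$. This proves \eqref{eqLinear}.

The operator $-\Delta-\mc$ has eigenvalues $d_j(t)=t(t-j/2)$, and $d_j\ge t^2/2$ for $t\ge2$. Take a smooth cut-off $0\le\chi\le1$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and let
\[
\phi=\chi(D)(-\Delta-\mc)f+(1-\chi(D))f.
\]
This is $f$ plus its convolution with a fixed Schwartz function, so $|\phi|\lesssim1$. Since $d_j^2\lesssim w_j$ on $[0,3]$, we have $\|\phi\|^2+\|\nabla\phi\|^2\lesssim\ms(f)$. Moreover $|\nabla f|\le C+|\nabla(1-\chi(D))f|$, and the last term has norm $O(\ms(f)^{1/2})$. Testing \eqref{eqLinear} with $\phi$ now gives
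\[
\sum\big(\chi d_j^2+(1-\chi)d_j\big)|\hat f_j|^2\lesssim\|X\|\,\ms(f)^{1/2}+\Lambda^2\av{1_\Sigma}.
\]
The weights on the left are non-negative, and are at least $cw_j$ for $j=\pm2$. By \eqref{eqDiv}, the modes with $|j|\le1$ contribute at most $2\|X\|^2$ to $\ms(f)$. Young's inequality gives the bound on $\ms(f)$.

Lastly, outside $\Sigma$ the exact formula for $\mc f$ in \eqref{eqTwo} gives
\[
(\mc f)n=-\tfrac12\big(\curl n+(n\cdot\curl n)n\big)=\tfrac12n+O(|X|).
\]
On $\Sigma$ we have $|\mc f|\lesssim\Lambda$. This bounds the second term in \eqref{eqRigid}.
\end{proof}

We now pass to fields with no regularity. Fix $\Lambda_0\ge2$ such that $g_j(t)\ge\frac12\ell_jt^2$ for all $j$ and $t\ge\Lambda_0$.

\begin{proposition}\label{propSmooth}
There is $\theta_0\in(0,\frac14]$ with the following property. Let $0<\theta\le\theta_0$ and $\Lambda_0\theta^{-2}\le T<\infty$, and put $N=2\theta T$. For a measurable periodic $A:\R^3\to\mn$, write $\md=\md_T(A)$ and
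\[
\mh=\sum_{t>N}\min(t,T)^2|\hat A_j|^2.
\]
Then
\begin{equation}\label{eqCoercive}
\md\lesssim\mg_N(A)+\mh.
\end{equation}
Furthermore there is a smooth periodic $\tilde A:\R^3\to V$, with $|\tilde A|\lesssim1$, such that
\begin{gather}
\mw(\tilde A)\le\mg_N(A)+C|\ln\theta|^{-1/2}\md,\label{eqWlow}\\
\|A-\tilde A\|^2+\av{1_{\tilde A\notin\mn}}\lesssim(\theta^2T)^{-2}\md,\qquad\|\nabla\tilde A\|^2\lesssim1+\md.\label{eqClose}
\end{gather}
The constants do not depend on $\theta$ or $T$.
\end{proposition}
\begin{proof}
Put $\omega=|\ln\theta|^{-1/2}$. Note that $\md<\infty$, as $T<\infty$.

{\it Choice of a frequency.} There are at least $c|\ln\theta|$ powers of two $\Lambda$ in $[\theta^2T,\theta T]$. The sum of $\Lambda^21_{t\ge\Lambda}$ over them is at most $C\min(w_j,T^2)$. So one of them satisfies
\begin{equation}\label{eqPigeon}
\Lambda^2\sum_{t\ge\Lambda}|\hat A_j|^2\lesssim\omega^2\md.
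\end{equation}
Let $A'=\varphi(D/\Lambda)A$, where $0\le\varphi\le1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|\nabla^iA'|\lesssim\Lambda^i$ for $i\le2$, and $\Lambda\|A-A'\|\lesssim\omega\md^{1/2}$. Since $\Lambda\ge\Lambda_0$ and $2\Lambda\le N$,
\begin{equation}\label{eqCut}
\mg_N(A)\ge\mg(A')+c\sum_{2\Lambda<t\le N}t^2|\hat A_j|^2.
\end{equation}

{\it Projection.} Fix a small $d_0>0$ and a map $\pi\in C_c^\infty(V;V)$ that equals the nearest point projection onto $\mn$ within distance $d_0$ of $\mn$. Let $\tilde A=\pi(A')$ and $\Sigma=\{\dist(A',\mn)\ge d_0\}$. Proposition \ref{propRigid} applies to this pair. We claim that
\begin{equation}\label{eqProj}
\Lambda^2\big(\|A-\tilde A\|^2+\|A'-\tilde A\|^2+\av{1_\Sigma}\big)+\|\nabla(A'-\tilde A)\|^2\lesssim\omega^2\md.
\end{equation}
As $\dist(A',\mn)\le|A-A'|$, only the gradient needs an argument. The polynomial $\Xi(B)=(B+\frac13I)^2-(B+\frac13I)$ vanishes on $\mn$. At $B\in\mn$, both $|D\Xi(B)H|$ and $|D\pi(B)H-H|$ equal the length of the normal component of $H$. Since $D\Xi$ and $D\pi$ are Lipschitz,
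\[
|\nabla(A'-\tilde A)|\lesssim|\nabla\,\Xi(A')|+|A-A'|\,|\nabla A'|.
\]
The spectrum of $\Xi(A')$ lies in $t\le4\Lambda$, so $\|\nabla\,\Xi(A')\|\le4\Lambda\|\Xi(A')\|\lesssim\Lambda\|A-A'\|$. This proves \eqref{eqProj}. The bounds \eqref{eqClose} follow, since $\|\nabla A'\|^2\lesssim1+\ms(A')\le1+\md$.

{\it Energy of the projection.} Let $g$ be the multiplier with eigenvalues $g_j$. Since $\mg$ is quadratic, \eqref{eqProj} gives
\[
\mg(A')-\mg(\tilde A)=\av{gA'\cdot(A'-\tilde A)}+O(\omega^2\md).
\]
The symbol $g_j(t)\varphi(t/\Lambda)+\ell_2\chi_1(t)$ vanishes at the zeros of $w_j$ and for $t\ge2\Lambda$, and it is $O(\Lambda w_j^{1/2})$. Hence $\|gA'+\ell_2P\|\lesssim\Lambda\md^{1/2}$. Also $\av{P\cdot A'}=\av{P\cdot A}$. Therefore
\[
\mg(A')-\mg(\tilde A)=-\ell_2\av{P\cdot(A-\tilde A)}+O(\omega\md).
\]
Replacing $P$ by $P_*$ here costs $O(\omega\md)$. Because $P_*$ is normal to $\mn$ at $A$, we have $|P_*\cdot(A-\tilde A)|\lesssim|A-\tilde A|^2+1_\Sigma$. So the whole right-hand side is $O(\omega\md)$. By \eqref{eqGW}, $|\mg(\tilde A)-\mw(\tilde A)|\lesssim\Lambda^2\av{1_\Sigma}$. Combining these with \eqref{eqCut},
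\begin{equation}\label{eqKey}
\mg_N(A)\ge\mw(\tilde A)+c\sum_{2\Lambda<t\le N}t^2|\hat A_j|^2-C\omega\md.
\end{equation}
This contains \eqref{eqWlow}.

{\it Coercivity.} By \eqref{eqRigid} and \eqref{eqProj}, $\ms(A')\lesssim\mw(\tilde A)+\omega^2\md$. With \eqref{eqPigeon}, this gives
\begin{equation}\label{eqS}
\ms_T(A)\lesssim\mw(\tilde A)+\sum_{t>2\Lambda}\min(t,T)^2|\hat A_j|^2+\omega^2\md.
\end{equation}
Since $P=\chi_1(D)A'$ and $|\chi_1(t)-jt/2|^2\lesssim w_j(t)$, we have $\|P-\mc\tilde A\|^2\lesssim\ms(A')+\omega^2\md$. Also
\[
|Pn-\tfrac12n|=|(P-\tfrac12I)(A+\tfrac13I)|\lesssim|A-\tilde A|+|P-\mc\tilde A|+|(\mc\tilde A-\tfrac12I)(\tilde A+\tfrac13I)|.
\]
By \eqref{eqRigid}, \eqref{eqFit} and \eqref{eqRem}, the right-hand side of \eqref{eqS} therefore bounds $\|P-P_*\|^2$ too. Then \eqref{eqKey} gives $c\md\le\mg_N(A)+\mh+C\omega\md$, which is \eqref{eqCoercive} if $\theta_0$ is small.
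\end{proof}

If $A\in W^{1,2}_{\rm loc}(\R^3;\mn)$, we may let $T\to\infty$ in \eqref{eqCoercive} with $\theta=\theta_0$. In view of \eqref{eqGW}, the result is
\begin{equation}\label{eqOFrigid}
\md_\infty(A)\lesssim\mg(A)=\mw(A).
\end{equation}

\subsection{Expansion of the excess energy}

From now on $T=1/\kappa\simeq1/\delta$ and $N=2\theta T$, with $\theta\le\theta_0$. We abbreviate $\bar t=\min(t,T)$ and $\bar w_j=\min(w_j,T^2)$. The symbol $o(1)$ denotes a quantity that tends to zero when first $\delta\to0$ and then $\theta\to0$, {\it uniformly in the lattice, the state and the mode}. Thus $\theta$, $|\ln\theta|^{-1}$, $1/N$ and $|\ln\delta|^{-1}$ are all $o(1)$. Put
\begin{gather*}
M_j(t)=\kappa^{-2}\ba_j(\kappa t),\qquad\lambda=M_2(1)\bp,\qquad\bc(t)=\bz+\chi_1(t)\br,\\
\mu_j=\bc\cdot M_j\bc,\qquad\bb_j=M_j\bc-\chi_1\lambda,\qquad|y|_*^2=T^2|y_1|^2+|\ln\delta|\,|y_2|^2.
\end{gather*}
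By \eqref{eqBeta} and \eqref{eqHost}, the $M_j$ are bounded in $C^2[0,2]$, and their entries satisfy
\begin{equation}\label{eqM}
M_j^{11}\simeq\bar t^{\,2},\qquad|M_j^{12}|\lesssim\bar t,\qquad|M_j^{22}|\lesssim1.
\end{equation}
The function $\bb_j$ is uniformly Lipschitz on $[0,2]$ and vanishes at the zeros of $w_j$. Using \eqref{eqM} for $t\ge2$, we obtain for all $t$
\begin{equation}\label{eqb}
|\bb_j\cdot y|\lesssim\bar w_j^{1/2}\big((1+\bar t)|y_1|+|y_2|\big)\lesssim\Big(\frac{1+\bar t}T+|\ln\delta|^{-1/2}\Big)\bar w_j^{1/2}|y|_*.
\end{equation}

\begin{proposition}\label{propSymbol}
There is a number $\gamma=s_0^2+o(1)$ such that, for every measurable periodic $A:\R^3\to\mn$,
\begin{equation}\label{eqLow}
\frac12\sum_{t\le N}\mu_j|\hat A_j|^2-\frac14\mu_2(1)=\gamma\,\mg_N(A)+o(1)\md_T(A).
\end{equation}
For $t>N$ we have $\mu_j\le\gamma g_j+o(1)w_j$.
\end{proposition}
\begin{proof}
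Let
\[
\gamma=\frac{2\delta\beta_{HD}z_1z_2+\delta^2\beta_{DD}z_2^2}{2\kappa\ell_2},\qquad f_j=\mu_j-\gamma g_j.
\]
Then $\gamma\to s_0^2$ by \eqref{eqHTP} and \eqref{eqSizes}, and $f_j(0)=f_j'(0)=0$ by \eqref{eqBeta}. Near $t=1$ we have $\bc=\bp$, so $f_2'(1)=0$ by \eqref{eqEL}. On $[0,N]$ we have $\kappa t\le2\theta$, and hence
\[
f_j''(t)=z_1^2(a_j^{HH})''(\kappa t)-2\gamma\ell_j+O(\delta)=o(1).
\]
In particular $\vartheta=f_2(1)=o(1)$. Apply Taylor's theorem at $1$ if $j=2$ and $|t-1|\le\frac1{10}$, and at $0$ otherwise. It gives
\[
\mu_j=\gamma g_j+\vartheta\chi_1^2+o(1)w_j\qquad\text{on }[0,N].
\]
As $\mu_2(1)=\vartheta-\gamma\ell_2$, the left-hand side of \eqref{eqLow} equals $\gamma\mg_N(A)+\frac\vartheta2(\|P\|^2-\frac12)+o(1)\ms_T(A)$. Now use \eqref{eqMass}.

For $t>N$, \eqref{eqHost} and \eqref{eqM} give $\mu_j\le z_1^2\ell_jt^2+Ct=\gamma g_j+o(1)t^2$.
\end{proof}

Given a state, choose measurably and periodically a unit eigenvector $n(x)$ for the largest eigenvalue of $Q(x)$, and let $A=\sigma(n)$. Definition \ref{defFrame} supplies a frame at each point. This defines $u_*$ by \eqref{eqUstar}, and $v$, $\mr$, $\mathcal I$ by Proposition \ref{propBulk}. We put $\md=\md_T(A)$ and
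\[
y=u-\bc(D)A=v+\br(P_*-P),\qquad\|y\|_*^2=\av{|y|_*^2}.
\]

\begin{proposition}\label{propExpand}
For every state of finite energy,
\begin{gather}
\|y\|_*^2\lesssim\kappa^{-2}\av\mr+\delta\md,\label{eqy}\\
\kappa^{-2}\me_\delta=\sum\Phi_j-\tfrac14\mu_2(1)+\kappa^{-2}\av\mr+o(1)\big(\md+\|y\|_*^2\big),\label{eqExpand}
\end{gather}
where
\[
\Phi_j=\tfrac12\mu_j|\hat A_j|^2+\mathrm{Re}\big(\overline{\hat A_j}\,\bb_j\cdot\hat y_j\big)+\tfrac12\overline{\hat y_j}\cdot M_j\hat y_j.
\]
\end{proposition}
\begin{proof}
By \eqref{eqR}, $|v|_*^2\lesssim\kappa^{-2}\mr$. By \eqref{eqSizes}, $|\br|_*^2\lesssim\delta^2|\ln\delta|\lesssim\delta$. This gives \eqref{eqy}.

Average the identity in Proposition \ref{propBulk}, using $\av\rho=1$ and the definition of $e_\delta$:
\[
\kappa^{-2}\me_\delta=\frac12\sum\overline{\hat u_j}\cdot M_j\hat u_j-\frac14\mu_2(1)-\av{\lambda P_*\cdot v}+\kappa^{-2}\av\mr.
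\]
Since $\hat u_j=\bc\hat A_j+\hat y_j$, the first term is $\sum\Phi_j+\av{\lambda P\cdot y}$. What remains is
\[
\av{\lambda P\cdot y}-\av{\lambda P_*\cdot v}=\av{\lambda(P-P_*)\cdot y}+(\lambda\cdot\br)\av{P_*\cdot(P_*-P)}.
\]
Here $\lambda=O(1)$. So the first term is $O(|\ln\delta|^{-1/2}\md^{1/2}\|y\|_*)$, and the second is $O(\delta\md)$ by \eqref{eqMass}.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{propLower}
Let $\theta$ be small, and let $\delta$ be small depending on $\theta$. For a state of finite energy, let $\tilde A$ be the field given by Proposition \ref{propSmooth}. Then
\begin{gather}
\md+\|y\|_*^2+\kappa^{-2}\av\mr\lesssim\kappa^{-2}\me_\delta,\label{eqStab}\\
s_0^2\mw(\tilde A)\le(1+o(1))\kappa^{-2}\me_\delta.\label{eqLower}
\end{gather}
\end{proposition}
\begin{proof}
By \eqref{eqy} there is $c_1>0$ with $\frac12\kappa^{-2}\av\mr\ge3c_1\|y\|_*^2-o(1)\md$. We estimate $\Phi_j$ one mode at a time.

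Let $t\le N$. By \eqref{eqM},
\[
\overline{\hat y_j}\cdot M_j\hat y_j\ge-CT|\hat y_{j,1}||\hat y_{j,2}|-C|\hat y_{j,2}|^2\ge-o(1)|\hat y_j|_*^2.
\]
The first factor on the right of \eqref{eqb} is $o(1)$ in this range. Therefore
\[
\Phi_j\ge\tfrac12\mu_j|\hat A_j|^2-o(1)\big(\bar w_j|\hat A_j|^2+|\hat y_j|_*^2\big).
\]

Let $t>N$. Then $\Phi_j=\frac12\overline{\hat u_j}\cdot M_j\hat u_j$, with $\hat u_j=\bz\hat A_j+\hat y_j$. Since $M_j^{11}\gtrsim\bar t^{\,2}$ and $\bar t\le T$,
\[
\tfrac12M_j^{11}|z_1\hat A_j+\hat y_{j,1}|^2+c_1T^2|\hat y_{j,1}|^2\gtrsim\bar t^{\,2}|\hat A_j|^2.
\]
The other entries of $M_j$ contribute at most
\[
C\bar t\big(|\hat A_j|+|\hat y_{j,1}|\big)\big(|\hat A_j|+|\hat y_{j,2}|\big)+C|\hat A_j|^2+C|\hat y_{j,2}|^2=o(1)\big(\bar t^{\,2}|\hat A_j|^2+|\hat y_j|_*^2\big)
\]
in absolute value, because $N\le\bar t\le T$.

Inserting these estimates and \eqref{eqLow} into \eqref{eqExpand}, we arrive at
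\begin{equation}\label{eqSum}
\kappa^{-2}\me_\delta\ge\gamma\mg_N(A)+c\mh+c_1\|y\|_*^2+\tfrac12\kappa^{-2}\av\mr-o(1)\md.
\end{equation}
By \eqref{eqWlow}, $\mg_N(A)\ge-o(1)\md$. So, with $c_2=\min(\gamma,c)$,
\[
\gamma\mg_N(A)+c\mh\ge c_2\big(\mg_N(A)+\mh\big)-o(1)\md.
\]
Now \eqref{eqCoercive} absorbs the error terms and gives \eqref{eqStab}. Returning to \eqref{eqSum} and \eqref{eqWlow}, we find $\gamma\mw(\tilde A)\le\kappa^{-2}\me_\delta+o(1)\md$. With \eqref{eqStab}, this is \eqref{eqLower}.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{propUpper}
Let $A\in W^{1,2}_{\rm loc}(\R^3;\mn)$ be periodic, with the frame of Definition \ref{defFrame}. The state with $\rho=1$ and $u=u_*$ satisfies $\kappa^{-2}\me_\delta\le(1+o(1))s_0^2\mw(A)$.
\end{proposition}
\begin{proof}
For small $\delta$, \eqref{eqSizes} shows that $u_*\in\mathcal Q^2$, and that $n$ belongs to the largest eigenvalue of $Q_*$. So Proposition \ref{propExpand} applies, with $v=0$, $\mr=0$ and $\|y\|_*^2\lesssim\delta\md$. By \eqref{eqM} and \eqref{eqb}, the terms of $\sum\Phi_j$ that involve $y$ are $O(\md^{1/2}\|y\|_*+\|y\|_*^2)=o(1)\md$. Both parts of Proposition \ref{propSymbol} then give
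\[
\kappa^{-2}\me_\delta\le\gamma\,\mg(A)+o(1)\md_\infty(A),
\]
and \eqref{eqOFrigid} completes the proof.
\end{proof}

We return to the original unit of length and state the main result.

\begin{theorem}\label{thmMain}
Let Assumptions \ref{assK} and \ref{assH} hold, and let $q_\delta=h\delta+o(\delta)$ and $\me_\delta=\mf_\delta-e_\delta$ be as in Definition \ref{defHelix}. For every $\eta>0$ there are $\delta_\eta,C_\eta>0$ such that the following hold for all $0<\delta<\delta_\eta$ and {\it every} lattice $\Gamma$.
\begin{enumerate}
\item For each $\Gamma$-periodic state $(Q,\xi,\rho)$ of finite energy there is a smooth $\Gamma$-periodic $A:\R^3\to V$, with $|A|\le C$, such that
\begin{equation}\label{eqMain1}
\mf_{OF}^{q_\delta}(A)\le(1+\eta)\,\me_\delta,\qquad\av{1_{A\notin\mn}}\le C_\eta\me_\delta,
\end{equation}
and
\begin{equation}\label{eqMain2}
\begin{split}
\|\nabla A\|^2+\|Q-s_0A\|^2&\le C_\eta(\me_\delta+\delta^2),\\
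\av{|\rho-1|+|\rho\xi-s_cA|}^2&\le C_\eta(\delta^{-1}\me_\delta+\delta^2).
\end{split}
\end{equation}
\item For each $\Gamma$-periodic $A\in W^{1,2}_{\rm loc}(\R^3;\mn)$ there is a $\Gamma$-periodic state, independent of $\eta$, with $\rho=1$ and $|Q-s_0A|+|\xi-s_cA|\le C\delta$, such that
\begin{equation}\label{eqMain3}
\me_\delta\le(1+\eta)\,\mf_{OF}^{q_\delta}(A).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\theta$, and then $\delta_\eta$, so that Propositions \ref{propLower} and \ref{propUpper} hold with $o(1)\le\eta$. Part 2 follows from Proposition \ref{propUpper} and \eqref{eqSizes}.

For part 1 we take the field $\tilde A$. The first inequality in \eqref{eqMain1} is \eqref{eqLower}. Since $T=1/\kappa$, \eqref{eqClose} and \eqref{eqStab} give, in the original units,
\[
\|\sigma(n)-\tilde A\|^2+\av{1_{\tilde A\notin\mn}}\lesssim\theta^{-4}\me_\delta,\qquad\|\nabla\tilde A\|^2\lesssim\delta^2+\me_\delta.
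\]
By \eqref{eqR} and \eqref{eqStab}, $\|Q-Q_*\|^2+\delta\av{\mathcal I}\lesssim\me_\delta$. The Pinsker and Cauchy-Schwarz inequalities give $\av{|\rho-1|+\rho|\xi-\xi_*|}^2\lesssim\av{\mathcal I}$. As $u_*=(s_0,s_c)\sigma(n)+O(\delta)$, the remaining estimates follow.
\end{proof}

\begin{theorem}\label{thmGround}
There is $\delta_0>0$ such that, for $0<\delta<\delta_0$, every periodic state satisfies $\mf_\delta\ge e_\delta$. Equality holds if and only if the state coincides almost everywhere with a helix. Moreover
\begin{equation}\label{eqBragg}
\sum_k\min\big(|k|,\,\big||k|-2q_\delta\big|,\,1\big)^2|\hat Q(k)|^2\le C(\mf_\delta-e_\delta).
\end{equation}
\end{theorem}
\begin{proof}
We use the units of Proposition \ref{propLower}, with $\theta$ fixed. Since $Q=c_1(D)A+y_1$, where $c_1(t)$ here denotes the first component of $\bc(t)$, \eqref{eqStab} gives $\ms_T(Q)\lesssim\md+\|y\|_*^2\lesssim\kappa^{-2}\me_\delta$. This implies \eqref{eqBragg}, and in particular $\me_\delta\ge0$.

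Suppose that $\me_\delta=0$. Then $\mr=0$, so $\rho=1$ and $u=u_*$. Also $\md=0$, so $A$ is a trigonometric polynomial whose only modes have $k=0$ or $(t,j)=(1,2)$. It follows that $Z$ is constant, $R=0$, $\dv A=0$ and $\mc A=P=P_*$. Hence $Z_*=Z$, so that $\nu$ can be taken constant, and $A\cdot\mc A=\frac12$.

Complete $\nu$ to a right-handed orthonormal basis $(e_1,e_2,\nu)$, and write $A=\sigma(\cos\phi\,e_1+\sin\phi\,e_2)$ with $\phi$ smooth on $\R^3$. The equation $\dv A=0$ says that $e_1\cdot\nabla\phi=e_2\cdot\nabla\phi=0$, and $A\cdot\mc A=\frac12$ says that $\nu\cdot\nabla\phi=\frac12$. So the state is a helix. The converse holds by the definition of $e_\delta$.
\end{proof}

\section{Scaling regimes and the helical twisting power}\label{secCons}

\subsection{Samples at most comparable to the pitch}

Let $\mathbb T^3=\R^3/2\pi\mathbb Z^3$. We identify states of period $2\pi/\epsilon$ with maps on $\mathbb T^3$ by a dilation.

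\begin{corollary}\label{corGamma}
Let $\epsilon\to0$, with $\delta/\epsilon\to\rho_0\in[0,\infty)$ and $\epsilon^2/\delta\to0$. As functionals of $(Q,\rho\xi,\rho)\in L^1(\mathbb T^3)$, the energies $\epsilon^{-2}\me_\delta$ are equicoercive and $\Gamma$-converge. The limit is $\mf_{OF}^{h\rho_0}(A)$ at the triples $(s_0A,s_cA,1)$ with $A\in W^{1,2}(\mathbb T^3;\mn)$, and $+\infty$ elsewhere.
\end{corollary}
\begin{proof}
After the dilation $\epsilon^{-2}\mf_{OF}^{q_\delta}$ becomes $\mf_{OF}^{q_\delta/\epsilon}$, and $q_\delta/\epsilon\to h\rho_0$. Recovery sequences are thus given by \eqref{eqMain3}.

Now take states with $\me_\delta=O(\epsilon^2)$, and fix $\eta$. The fields $A_\epsilon$ of Theorem \ref{thmMain} are bounded in $W^{1,2}\cap L^\infty(\mathbb T^3)$. A subsequence converges to some $A$, weakly in $W^{1,2}$ and strongly in $L^2$. By \eqref{eqMain1} and \eqref{eqMain2}, $A\in\mn$ almost everywhere and $(Q,\rho\xi,\rho)\to(s_0A,s_cA,1)$ in $L^1$. Both $\dv A_\epsilon$ and $A_\epsilon\cdot\mc A_\epsilon$ converge weakly in $L^2$ to the corresponding expressions in $A$. Hence $\mf_{OF}^{h\rho_0}(A)\le(1+\eta)\liminf\epsilon^{-2}\me_\delta$ along the subsequence. As $A$ is determined by the limit of $Q$, we may let $\eta\to0$.
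\end{proof}

The recovery sequences have $\rho=1$, and on such states $L^1$ and $L^2$ convergence agree. Taking $\delta=\rho_0\epsilon$ therefore gives \cite[Theorem 4.18]{T19} for $h\neq0$, up to the normalisation of the energy.

\subsection{Samples much larger than the pitch}

A cube of arbitrary side need not be a period cell of any helix. Nevertheless its minimisers select one axis and one wavenumber.

\begin{corollary}\label{corLarge}
Let $\delta$ be small, $\Gamma=L\mathbb Z^3$ and $\delta L\ge1$. Then $0\le\inf\me_\delta\lesssim\delta^{-2}L^{-4}$. For any state with $\me_\delta\lesssim\delta^{-2}L^{-4}$ there is a unit vector $\bar\nu$ such that
\[
\av{(n\cdot\bar\nu)^2}+\sum_{k\ne0,\ ||k|-2q_\delta|>1/L}|\hat Q(k)|^2\lesssim(\delta L)^{-2},
\]
where $n$ is a unit eigenvector for the largest eigenvalue of $Q$.
\end{corollary}
\begin{proof}
By Legendre's theorem, every positive integer congruent to $1$ modulo $4$ is a sum of three squares. So there is a non-zero $k\in(2\pi/L)\mathbb Z^3$ with $||k|-\kappa|\lesssim1/(\kappa L^2)$. The helical line field with axis $k/|k|$ and wavenumber $|k|/2$ is $\Gamma$-periodic, and its Oseen-Frank energy is $O((|k|-\kappa)^2)$. With \eqref{eqMain3}, this bounds the infimum. The estimate for the Fourier sum follows from \eqref{eqBragg}.

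In units of $1/\kappa$, \eqref{eqStab} and \eqref{eqRem} give $\|\nabla Z\|^2+\|Z-Z_*\|^2\lesssim(\delta L)^{-4}$. The Poincar\'e inequality on a cube of side $\kappa L$ yields $\|Z_*-\av Z\|^2\lesssim(\delta L)^{-2}$. Choose a point at which $|Z_*-\av Z|^2$ is at most its mean, and let $\bar\nu$ be the value of $\nu$ there. Then $\|\sigma(\nu)-\sigma(\bar\nu)\|^2\lesssim(\delta L)^{-2}$. Finally, $n\perp\nu$ implies $(n\cdot\bar\nu)^2\le\frac12|\sigma(\nu)-\sigma(\bar\nu)|^2$.
\end{proof}

The value $e_\delta$ does not depend on the use of periodic cells. For a bounded Lipschitz domain $\Omega$, let $\mf_\delta^\Omega$ be the total energy obtained from \eqref{eqEnergy} by integrating over $\Omega$ only, including in the convolutions, under the constraint $\int_\Omega\rho=|\Omega|$.

\begin{corollary}
For $0<\delta<\delta_0$ we have $\big|\inf\mf_\delta^\Omega-e_\delta|\Omega|\big|\le C\,\mathrm{Area}(\partial\Omega)$.
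\end{corollary}
\begin{proof}
The fields $Q$ and $\delta\rho\xi$ are bounded, and $|\Omega\setminus(\Omega+z)|\le|z|\,\mathrm{Area}(\partial\Omega)$. So in any state the interaction between $\Omega$ and its complement is $O(\mathrm{Area}(\partial\Omega))$. A helix has constant energy density $e_\delta$, and restricting it to $\Omega$ gives the upper bound. For the lower bound, place $\Omega$ inside a period cell of a helix, replace the helix on $\Omega$ and its translates by the given configuration, and apply Theorem \ref{thmGround}.
\end{proof}

Thus $q_\delta$ is the wavenumber of the bulk mixture at concentration $\delta$, and
\[
\lim_{\delta\to0}\frac{q_\delta}\delta=\frac{\beta_{HD}\,s_c}{K_{22}\,s_0}.
\]
This is the expression for the HTP in \cite{T19}, now with the infinite-volume limit taken first.

\section{Conclusions}

For a dilute chiral dopant, the Oseen-Frank energy describes the mean-field energy above its ground state with small relative error, whatever the size of the sample. The $\Gamma$-limit of \cite{T19} is one consequence. Another is that the ground states at fixed small concentration are exact helices, in which the uniform distribution of the dopant is a conclusion rather than a hypothesis.

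We have kept the host density constant and excluded the degenerate case $h=0$. The thresholds $\delta_0$ and $\delta_\eta$ are not explicit. On a cubic cell that no helix fits, Corollary \ref{corLarge} describes the minimisers but does not identify them exactly.

\end{document}
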